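\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Si}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}

\title[Anisotropic fractional flow for convex sets]{The volume preserving fractional mean curvature flow for convex sets in every anisotropy, and nonlocal Wulff shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume preserving fractional mean curvature flow associated with an arbitrary norm on $\R^{n+1}$. We prove that every convex body generates a unique classical solution for all times, which approaches the family of convex sets of constant anisotropic fractional mean curvature. If the norm is analytic, the flow converges to a single such set. In particular, these nonlocal Wulff shapes exist for every norm, in every dimension and for every order $s\in(0,1)$. The main curvature estimate does not depend on the ellipticity of the kernel. It therefore also yields weak solutions and Wulff shapes for singular kernels, including those concentrated on finitely many lines.
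\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and $s\in(0,1)$. We call a kernel $K$ on $\R^{n+1}\setminus\{0\}$ \emph{admissible} if it is even, homogeneous of degree $-(n+1+s)$, and
\begin{equation}\label{eq:kernel}
\Lambda^{-1}\le K\le\Lambda,\qquad \operatorname{Lip}K\le\Lambda\qquad\text{on }\Si^n
\end{equation}
for some $\Lambda\ge1$. The main example is $K(z)=\|z\|^{-n-1-s}$, where $\|\cdot\|$ is any norm. This paper is about the evolution law
\begin{equation}\label{eq:flow}
V_t=\bar H_{E_t}-H_{E_t}\qquad\text{on }\pa E_t .
\end{equation}
Here $V_t$ is the outer normal velocity,
\[
H_E(x)=\pv\int_{\R^{n+1}}(\chi_{E^c}-\chi_E)(y)\,K(y-x)\,dy
\]
is the anisotropic fractional mean curvature, and $\bar H_E$ is its mean over $\pa E$. The flow keeps the volume fixed and decreases the perimeter $P(E)=\int_E\int_{E^c}K(y-x)\,dy\,dx$. A convex body with $C^2$ boundary and constant $H_E$ will be called a \emph{Wulff shape}.

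For the Euclidean norm, $P$ is the fractional perimeter of \cite{CRS}, and the behavior of convex sets under \eqref{eq:flow} is understood. Convexity is preserved by Chambolle--Novaga--Ruffini \cite{CNR}. Cinti--Sinestrari--Valdinoci \cite{CSV} bound the fractional curvature and the inner and outer radii. Julin--La Manna \cite{JL1,JL2} prove short time existence for $C^{1,1}$ data and exclude singularities. The limit is a ball by the Alexandrov theorem of \cite{CFSW,CFMN}, and the rate is exponential by \cite{CN1}. Together these results form the fractional version of Huisken's theorem \cite{Hui}. Without the volume constraint the picture is different, since Cesaroni--Novaga \cite{CN2} have found nonspherical convex self-shrinkers.

For local perimeters, Huisken's theorem was extended to smooth anisotropies by Andrews \cite{And}, and to crystalline ones by Bellettini--Caselles--Chambolle--Novaga \cite{BCCN}. In both works the equilibrium is known beforehand from the Wulff construction. No such construction is available for the anisotropic fractional perimeter, which was introduced by Ludwig \cite{Lud}. Its isoperimetric sets exist, see also \cite{CN0}, and they approach the moment body of the unit ball as $s\to1$ \cite{Lud}. They are star-shaped for strictly convex unconditional norms \cite{Kre}. However, there is no formula for them, and the moving plane method does not apply. To our knowledge the literature contains neither a long time result for \eqref{eq:flow} with a general norm, nor a proof that a convex equilibrium exists. Here we obtain both.

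\begin{mtheorem}
Let $K$ be admissible, let $0<\alpha<\min\{s,1-s\}$, and let $E_0\subset\R^{n+1}$ be any convex body with $|E_0|=|B_1|$. Then \eqref{eq:flow} has a unique convex solution $(E_t)_{t\ge0}$ starting from $E_0$, and the following hold.
\begin{itemize}
\item[(i)] We have $0<H_{E_t}\le C(1+t^{-\frac{s}{1+s}})$. There are points $x_t$ such that
\[
\pa E_t=\{x_t+h(\xi,t)\xi:\xi\in\Si^n\},\qquad h\ge C^{-1},\qquad \sup_{t\ge\tau}\|h(\cdot,t)\|_{C^{2+s+\alpha}}\le C_\tau
\]
for every $\tau>0$. The constants depend on $K$ only through $\Lambda$.
\item[(ii)] Every sequence $t_j\to\infty$ has a subsequence along which $E_{t_j}-x_{t_j}$ converges in $C^2$ to a Wulff shape. In particular $\|H_{E_t}-\bar H_{E_t}\|_{L^\infty}\to0$.
\item[(iii)] If $K$ is smooth, then $E_t$ is smooth and uniformly convex for $t>0$, and the convergence in {\rm(ii)} holds in every $C^k$.
\item[(iv)] If $K$ is real analytic, then $E_t$ itself converges in every $C^k$ to a Wulff shape as $t\to\infty$.
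\end{itemize}
\end{mtheorem}

The notion of convex solution is given in Section 2. Such solutions are classical for $t>0$.

The nonlocal counterpart of a crystalline energy is a singular kernel. Let $\mu$ be an even finite measure on $\Si^n$ which is not concentrated on a hyperplane, and set
\[
P_\mu(F)=\int_{\Si^n}\int_0^\infty|F\setminus(F+\rho\theta)|\,\frac{d\rho}{\rho^{1+s}}\,d\mu(\theta).
\]
For $d\mu=K\,d\H^n$ this is $P(F)$. In general $P_\mu$ is not differentiable, and we use subgradients. Let $E$ be a convex body, $x_0$ an interior point and $H\in L^\infty(\pa E)$. Let $\tilde H$ be the extension of $H$ which is homogeneous of degree $-s$ about $x_0$. We say that $H$ is a \emph{weak curvature} of $E$ relative to $x_0$ if
\begin{equation}\label{eq:weak}
P_\mu(F)\ge\int_F\tilde H\,dx\quad\text{for all bounded sets $F$ of finite perimeter, with equality for $F=E$.}
\end{equation}
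For admissible kernels and $C^2$ bodies, $H_E$ has this property (Lemma \ref{lem:calibration}). A \emph{weak Wulff shape} is a convex body which has a constant weak curvature relative to each interior point.

\begin{theorem}\label{thm:singular}
Let $\mu$ be as above and let $E_0$ be a convex body with $|E_0|=|B_1|$. There are convex bodies $(E_t)_{t\ge0}$ of constant volume and a function $\lambda\in L^\infty_{loc}(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] The map $t\mapsto E_t$ is continuous in the Hausdorff distance and locally Lipschitz for $t>0$, with $|V_t|\le C(1+t^{-\frac s{1+s}})$.
\item[(ii)] For every $x_0$, and for almost every $t$ such that $x_0$ is interior to $E_t$, the function $\lambda(t)-V_t$ is a weak curvature of $E_t$ relative to $x_0$.
\item[(iii)] Every sequence $t_j\to\infty$ has a subsequence along which translates of $E_{t_j}$ converge to a weak Wulff shape.
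\end{itemize}
\end{theorem}

As an application, we find that the convexity constraint exerts no force in the isoperimetric problem.

\begin{corollary}\label{cor:wulff}
The perimeter $P_\mu$ has a minimizer among convex bodies of given volume, and every such minimizer $W$ is a weak Wulff shape. If the origin is interior to $W$ and $\|\cdot\|_W$ is its gauge, we thus have the sharp inequality
\begin{equation}\label{eq:hardy}
P_\mu(F)\ge\frac{n+1-s}{n+1}\,\frac{P_\mu(W)}{|W|}\int_F\frac{dx}{\|x\|_W^s}
\end{equation}
for all bounded sets $F$ of finite perimeter.

For an admissible kernel, $W$ is a Wulff shape. Every Wulff shape is strictly convex and of class $C^{2+s+\alpha}$. If the kernel is smooth, every Wulff shape is smooth and uniformly convex.
\end{corollary}

In the Euclidean case, \eqref{eq:hardy} is the sharp $L^1$ fractional Hardy inequality of Frank--Seiringer \cite{FS}.

These results fall short of a full nonlocal Wulff theorem. We do not prove that the Wulff shape is unique, nor that it minimizes the perimeter among all measurable sets. We also make no claim about the uniqueness of the weak solution in Theorem \ref{thm:singular}.

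We now describe the proof. The curvature of a convex body is a negative moment of its chord lengths. This representation appears in \cite{CCC,LXYZ}, and the concavity of chord lengths is also behind the result of \cite{CNR}. We use it in three ways.

First, it gives a strict sign for the second derivative of $H_E$ in a flat direction. Hence principal curvatures cannot vanish along the flow.

Second, it shows that $H_E^{-1/s}$ is superadditive under Minkowski addition. We insert this into the argument of Tso \cite{Tso}, which was brought to the fractional setting in \cite{CSV}. The resulting curvature bound involves the kernel only through the curvature of one reference body. We first take a ball as the reference body and obtain Wulff shapes. We then take a Wulff shape and obtain an estimate which survives when the kernel degenerates.

Third, superadditivity implies that the multiplier $\bar H_E$ is Lipschitz continuous in the Hausdorff distance. This gives uniqueness from nonsmooth data.

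The step from $C^{1+s}$ to $C^{2+s+\alpha}$ follows the plan of \cite{JL2}, which is to differentiate the equation in space and interpolate. Their Schauder estimate concerns kernels given by quadratic forms. We instead keep the whole nonlinear kernel as a rough coefficient. This is why Lipschitz regularity of $K$, and hence an arbitrary norm, is enough. Finally, part (iv) relies on the method of Simon \cite{Sim}.

Section 2 contains the notation and the properties of the curvature of convex sets. In Section 3 we derive the equation for the height function and solve it for a short time. The curvature bound and uniqueness are proven in Section 4, and the higher estimates in Section 5. Section 6 contains the proofs of the results stated above. A technical lemma is left to the Appendix.

\section{Notation and preliminary results}

Constants $C$ and $c>0$ may differ between occurrences. Balls in $\R^{n+1}$ are denoted by $B_r(x)$, and balls in $\R^n$ centered at the origin by $D_r$. A convex body is a compact convex set with interior points. It is \emph{uniformly convex} if its principal curvatures are positive. Its support function is $\sigma_E$. Its \emph{height function} about an interior point $x_0$ is defined by $\pa E=\{x_0+h(\xi)\xi:\xi\in\Si^n\}$. Smoothness and analyticity of $K$ are meant away from the origin. We fix $0<\alpha<\min\{s,1-s\}$.

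A \emph{convex solution} is a family of convex bodies $(E_t)_{t\in[0,T)}$, continuous in the Hausdorff distance, with the following properties. Locally in $t>0$, the height function about a fixed interior point belongs to $C^0_tC^2_\xi\cap C^1_tC^0_\xi$ and \eqref{eq:flow} holds. Moreover, $t\mapsto\|H_{E_t}\|_{L^\infty}$ is integrable near $t=0$.

\subsection{H\"older norms and Schauder estimate}

We abbreviate $\|\cdot\|_{C^l}$ by $\|\cdot\|_l$. From \cite[Appendix A]{Hor} we use the interpolation inequality
\begin{equation}\label{eq:interp}
\|u\|_{\theta l_1+(1-\theta)l_2}\le C\|u\|_{l_1}^\theta\|u\|_{l_2}^{1-\theta},
\end{equation}
and the estimates for compositions and inverse maps. The latter show that two graph parametrizations $u_1,u_2$ of the same hypersurface, with controlled $C^1$ norms, locally satisfy $\|u_1\|_l\le C(1+\|u_2\|_l)$ for $l\ge1$.

For a bounded measurable function $k(x,t,z)$ we put
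\begin{equation}\label{eq:L}
Lw(x)=\int_{\R^n}\big(w(x+z)-w(x)-\la\nabla w(x),z\ra\big)\frac{k(x,t,z)}{|z|^{n+1+s}}\,dz .
\end{equation}
The bracket is at most $C\|w\|_{1+s+\alpha}|z|\min\{|z|,1\}^{s+\alpha}$. Its values at $x$ and $x'$ differ by at most $C\|w\|_{1+s+\alpha}|z|\min\{|z|,|x-x'|\}^{s+\alpha}$. Hence
\begin{equation}\label{eq:Lbound}
\|Lw\|_\alpha\le C\sup_z\|k(\cdot,t,z)\|_\alpha\,\|w\|_{1+s+\alpha}.
\end{equation}
The reverse estimate is due to Mikulevi\v cius--Pragarauskas \cite{MP}. It requires no regularity of $k$ in $t$ or $z$.

\begin{theorem}\label{thm:MP}
Assume that $k\ge M^{-1}$ and $\|k(\cdot,t,z)\|_\alpha\le M$ for all $t$ and $z$. Let $T\le1$, and let $w$ be $C^1$ on $[0,T]$ with values in the smooth functions supported in a fixed ball, with $w(\cdot,0)=0$. Then
\[
\sup_t\|w\|_{1+s+\alpha}\le C(n,s,\alpha,M)\sup_t\|\pa_tw-Lw\|_\alpha .
\]
\end{theorem}

\subsection{Preliminary results}

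Let $E$ be bounded and of class $C^{1+s+\alpha}$. Since $K$ is even and $\operatorname{div}(zK)=-sK$, we have
\begin{equation}\label{eq:boundary}
H_E(x)=\frac2s\int_{\pa E}\la y-x,\nu(y)\ra K(y-x)\,d\H^n_y .
\end{equation}
In particular, $H_E$ is continuous under $C^2$ convergence of the sets and uniform convergence of the kernels on $\Si^n$.

Suppose that $K$ and $E$ are smooth, that $\pa E$ moves with normal velocity $\phi$, and that $\tau$ is tangent to $\pa E$ at $x$. Then
\begin{align}
\delta P&=\int_{\pa E}H_E\,\phi\,d\H^n,\label{eq:first}\\
\delta H_E(x)&=2\pv\int_{\pa E}\big(\phi(x)\la\nu(x),\nu(y)\ra-\phi(y)\big)K(y-x)\,d\H^n_y,\label{eq:jacobi}\\
\nabla_\tau H_E(x)&=2\pv\int_{\pa E}\la\tau,\nu(y)\ra K(y-x)\,d\H^n_y.\label{eq:gradH}
\end{align}
These formulas are obtained by regularizing the kernel, as in \cite[Section 6]{FFMMM} and \cite[Section 3]{JL2}. The only symmetry needed in that computation is that $K$ is even. By \eqref{eq:first}, smooth solutions satisfy
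\begin{equation}\label{eq:dissipation}
\frac d{dt}P(E_t)=-\int_{\pa E_t}V_t^2\,d\H^n .
\end{equation}
Applied to dilations, \eqref{eq:first} gives
\begin{equation}\label{eq:scaling}
(n+1-s)P(E)=\int_{\pa E}H_E\la x,\nu\ra\,d\H^n .
\end{equation}

The bound $|F\setminus(F+z)|\le\min\{|F|,\operatorname{Per}(F)|z|\}$ and dominated convergence give the following continuity property:
\begin{equation}\label{eq:cont}
\mu_j\rightharpoonup\mu,\quad F_j\to F\text{ in }L^1,\quad \sup_j\operatorname{Per}(F_j)<\infty\quad\Longrightarrow\quad P_{\mu_j}(F_j)\to P_\mu(F).
\end{equation}
We set $c_\mu=\min_{|e|=1}\int|\la\theta,e\ra|^s\,d\mu(\theta)>0$, and write $c_K$ when $d\mu=K\,d\H^n$.

\begin{lemma}\label{lem:radii}
Let $E$ be a convex body with $|E|=|B_1|$ and $P_\mu(E)\le Mc_\mu$. Then $E$ contains a ball of radius $r_0$ and has diameter at most $R$, where $r_0$ and $R$ depend only on $n,s,M$.
\end{lemma}

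\begin{proof}
Suppose that $E$ has width $w$ in the direction $e$. Then $E\cap(E+\rho\theta)$ is a null set whenever $\rho|\la\theta,e\ra|\ge w$. Hence $P_\mu(E)\ge s^{-1}c_\mu|E|w^{-s}$, and the minimal width is bounded below. So is the inradius, by Steinhagen's theorem. Finally $|E|\ge c\,r_0^n\operatorname{diam}E$.
\end{proof}

For a convex body $E$ and $x\in E$, let $\rho_E(x,\theta)=\max\{\rho\ge0:x+\rho\theta\in E\}$. This is a concave function of $x$. If $E$ is of class $C^2$, integration along the lines through $x\in\pa E$ gives
\begin{equation}\label{eq:chord}
H_E(x)=\frac2s\int_{\{\la\theta,\nu(x)\ra<0\}}K(\theta)\,\rho_E(x,\theta)^{-s}\,d\H^n_\theta .
\end{equation}
Thus $H_E>0$, and at a common boundary point of two nested bodies the inner one has the larger curvature. Moreover, $H_E$ is comparable to the Euclidean fractional mean curvature, with constant $\Lambda$. Therefore \cite[Proposition 2.3]{JL2} applies and reads as follows.

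\begin{proposition}\label{prop:C1s}
If $E$ is a $C^2$ convex body with $B_r\subset E\subset B_R$ and $H_E\le M$, then its height function satisfies $\|h\|_{1+s}\le C(n,s,\Lambda,r,R,M)$.
\end{proposition}

For a smooth uniformly convex body $E$ and a smooth kernel, we regard $H=H_E$ as a function of the normal $\nu$. We denote by $H'[f]$ its derivative at $\eps=0$ along the bodies with support functions $\sigma_E+\eps f$. It is linear in $f$.

\begin{lemma}\label{lem:minkowski}
Let $K$ be smooth and let $E,Z$ be smooth uniformly convex bodies. Then, at each normal,
\begin{equation}\label{eq:super}
H_{E+Z}^{-1/s}\ge H_E^{-1/s}+H_Z^{-1/s}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Hprime}
H'[\sigma_E]=-sH,\qquad H'[\sigma_Z]\le-sH_Z^{-1/s}H^{1+1/s},
\end{equation}
and $H'[f](\nu)\le0$ whenever $f\ge0$ and $f(\nu)=0$.
\end{lemma}

\begin{proof}
If $x\in\pa E$ and $z\in\pa Z$ have normal $\nu$, then so does $x+z\in\pa(E+Z)$, and
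\[
\rho_{E+Z}(x+z,\theta)\ge\rho_E(x,\theta)+\rho_Z(z,\theta).
\]
Thus \eqref{eq:super} follows from \eqref{eq:chord} and the reverse Minkowski inequality with exponent $-s$. Applying it to $\eps Z$ and differentiating gives the inequality in \eqref{eq:Hprime}. The identity is scaling. In the last claim, the perturbed body contains $E$ and touches it at the point with normal $\nu$.
\end{proof}

The next lemma is the reason why the flow remains uniformly convex.

\begin{lemma}\label{lem:flat}
Let $K$ and the convex body $E$ be smooth. Assume that near $0\in\pa E$ the body lies below the graph of a function $u$ with $u(0)=0$, $\nabla u(0)=0$ and $\pa_{11}u(0)=0$. Let $X_\tau=(\tau e_1,u(\tau e_1))$. Then
\[
\frac{d^2}{d\tau^2}\Big|_{\tau=0}H_E(X_\tau)>0 .
\]
\end{lemma}

\begin{proof}
We choose a regularization which respects convexity. Put
\[
\varphi_\eps(\rho)=\int_\rho^\infty(t^2+\eps^2)^{-\frac{1+s}2}dt,\qquad K_\eps(z)=K(z)\Big(\frac{|z|^2}{|z|^2+\eps^2}\Big)^{\frac{1+s}2},\qquad \Psi_\eps=\chi_{E^c}*K_\eps .
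\]
The function $\varphi_\eps$ is convex and decreasing. The kernel $K_\eps$ is integrable and has a singularity of order $|z|^{-n}$. Hence $\Psi_\eps$ is H\"older continuous on $\R^{n+1}$ with exponent $3/4$. For $X\in E$ we have
\[
\Psi_\eps(X)=\int_{\Si^n}K(\theta)\,\varphi_\eps(\rho_E(X,\theta))\,d\H^n_\theta .
\]

On $\pa E$, the function $H_\eps=2\Psi_\eps-\|K_\eps\|_{L^1}$ is given by \eqref{eq:boundary}, with the factor $1/s$ replaced by $m(|y-x|/\eps)$, where $m(t)=t^s\varphi_1(t)$. The functions $(t\pa_t)^jm$ are bounded. As $t\to\infty$ they tend to $1/s$ for $j=0$, and to zero for $j\ge1$.

Parametrize both $x$ and $y$ by the height function about an interior point, and differentiate by rotating both parameters simultaneously. All such derivatives of $y-x$ are $O(|y-x|)$, and those of $\la y-x,\nu(y)\ra$ are $O(|y-x|^2)$. The differentiated integrands are therefore $O(|y-x|^{1-n-s})$, uniformly in $\eps$. It follows that $H_\eps\to H_E$ in $C^2(\pa E)$.

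Let $\bar X=\frac12(X_\tau+X_{-\tau})\in E$ and $\rho_\pm=\rho_E(X_{\pm\tau},\theta)$. Since $\pa_{11}u(0)=0$, we have $|\bar X|=O(\tau^4)$. Thus $\Psi_\eps(\bar X)=\Psi_\eps(0)+O(\tau^3)$ for fixed $\eps$. The concavity of $\rho_E(\cdot,\theta)$ now gives
\[
\Psi_\eps(X_\tau)+\Psi_\eps(X_{-\tau})-2\Psi_\eps(0)\ge\int_{\Si^n}K\Big(\varphi_\eps(\rho_+)+\varphi_\eps(\rho_-)-2\varphi_\eps\big(\tfrac{\rho_++\rho_-}2\big)\Big)d\H^n-C_\eps|\tau|^3,
\]
and the integrand is nonnegative.

If $\theta_{n+1}<0$, the ray from $0$ in the direction $\theta$ leaves $E$ transversally at a point $y$. Hence $\tau\mapsto\rho_E(X_\tau,\theta)$ is smooth near $0$, with derivative $\dot\rho=-\la e_1,\nu(y)\ra/\la\theta,\nu(y)\ra$. We divide by $\tau^2$ and use Fatou's lemma, first as $\tau\to0$ and then as $\eps\to0$. This yields
\[
\frac{d^2}{d\tau^2}\Big|_{\tau=0}H_E(X_\tau)\ge2(1+s)\int_{\{\theta_{n+1}<0\}}K(\theta)\,\rho_E(0,\theta)^{-2-s}\dot\rho^2\,d\H^n_\theta .
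\]
Since $E$ is bounded, $\la e_1,\nu(y)\ra\ne0$ for an open set of directions $\theta$. So the integral is positive.
\end{proof}

We close the section with an instance of the calibration argument of Cabr\'e \cite{Cab} and Pagliari \cite{Pag}.

\begin{lemma}\label{lem:calibration}
If $K$ is admissible and $E$ is a $C^2$ convex body, then $H_E$ is a weak curvature of $E$ relative to every interior point.
\end{lemma}

\begin{proof}
Let the point be the origin and let $g$ be the gauge of $E$. Then $\tilde H(x)$ is the curvature of $g(x)E$ at $x$. The function
\[
H^\eps(x)=\int_{|y-x|>\eps}\operatorname{sign}(g(y)-g(x))\,K(y-x)\,dy
\]
is given by \eqref{eq:chord} for this body, with $\rho$ replaced by $\max\{\rho,\eps\}$. Hence it increases to $\tilde H$ as $\eps\downarrow0$. By antisymmetry,
\[
\int_FH^\eps\,dx=\int_F\int_{F^c\setminus B_\eps(x)}\operatorname{sign}(g(y)-g(x))K(y-x)\,dy\,dx\le P(F).
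\]
For $F=E$ the sign equals one. Letting $\eps\to0$ gives \eqref{eq:weak}.
\end{proof}

\section{Equation for the height function}

Throughout this section $K$ is smooth. In terms of the height function, the flow reads
\begin{equation}\label{eq:height}
\pa_th=\mathcal G(h):=\big(\bar H[h]-H[h]\big)\frac{\sqrt{h^2+|\nabla h|^2}}{h},
\end{equation}
where $H[h](\xi)$ is the curvature at $h(\xi)\xi$. The following lemma is proven in the Appendix.

\begin{lemma}\label{lem:smoothmap}
The map $h\mapsto H[h]$ is smooth from the set of positive functions in $C^{1+s+\alpha}(\Si^n)$ to $C^\alpha(\Si^n)$. It is jointly smooth in $(h,Q)$ if $K$ is replaced by $K\circ Q$ with $Q\in SO(n+1)$. If $K$ is real analytic, then so is $h\mapsto H[h]$.
\end{lemma}

\begin{proposition}\label{prop:short}
Let $h_0$ be smooth and positive. Then \eqref{eq:height} has a solution in $C^1([0,T];C^\infty(\Si^n))$ starting from $h_0$, for some $T>0$. Moreover, $DH[h_0]:C^{1+s+\alpha}\to C^\alpha$ is a Fredholm operator of index zero.
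\end{proposition}

\begin{proof}
By \eqref{eq:jacobi}, up to a first order differential operator, $DH[h_0]$ is a singular integral operator. In local coordinates its kernel has the form $|z|^{-n-1-s}m(x,|z|,z/|z|)$, where $m$ is smooth up to $|z|=0$ and $m(x,0,\cdot)$ is even and positive. Thus $A=DH[h_0]$ is a pseudodifferential operator. Its symbol is a real symbol $a(x,\zeta)\ge c(1+|\zeta|)^{1+s}$ of order $1+s$, plus a symbol of order one.

For $\operatorname{Re}\lambda\ge1$, the symbols $(\lambda+a)^{-1}$ are bounded in $S^{-1-s}_{1,0}$ and are $O(|\lambda|^{-1})$ in $S^0_{1,0}$. They give left and right parametrices of $\lambda+A$ with errors $O(|\lambda|^{-s/(1+s)})$ in $S^0_{1,0}$. Operators of these classes act boundedly on the corresponding H\"older spaces \cite[Chapter 13, Section 8]{Tay}. Hence $-A$ is sectorial in $C^\alpha$ with domain $C^{1+s+\alpha}$. The Fredholm property follows, since this domain is compactly embedded in $C^\alpha$.

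The same argument applies to $D\mathcal G(h_0)$. Indeed, the derivative of $\bar H$ is bounded on $C^{1+s+\alpha/2}$ and is therefore a lower order perturbation.

We now use the theory of fully nonlinear parabolic equations \cite[Sections 8.1 and 8.3]{Lun}. It states the following. Let $D\subset X$ be Banach spaces and let $\mathcal G:D\to X$ be smooth near $h_0$. Assume that $\mathcal G(h_0)\in D$ and that $D\mathcal G(h_0)$ is sectorial with domain $D$. Then for $\theta\in(0,1)$ and small $T$ there is a unique solution in $C^\theta([0,T];D)\cap C^{1+\theta}([0,T];X)$. It depends smoothly on parameters on which $\mathcal G$, $h_0$ and $\mathcal G(h_0)\in D$ depend smoothly.

Take $D=C^{1+s+\alpha}$ and $X=C^\alpha$. Following Angenent \cite{Ang}, we observe that $h(Q\,\cdot,t)$ is the solution with kernel $K\circ Q$ and initial datum $h_0\circ Q$. It therefore depends smoothly on the rotation $Q$. Hence $h$ and $\pa_th$ are smooth in $\xi$, with all spatial derivatives continuous in time.
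\end{proof}

Suppose that locally $E_t$ lies below the graph of $u(\cdot,t)$. Then
\begin{equation}\label{eq:graph}
\pa_tu=\omega V,\qquad \omega=\sqrt{1+|\nabla u|^2},\qquad V=\bar H-H(x,u(x,t)).
\end{equation}

\begin{lemma}\label{lem:uniform}
If a smooth solution is convex for $t\in(t_1,t_2]$, then $E_{t_2}$ is uniformly convex.
\end{lemma}

\begin{proof}
If not, we may choose coordinates as in Lemma \ref{lem:flat} at time $t_2$. Since $u$ is concave, $\nabla^2u(0)e_1=0$. Hence $\omega=1$ and $\pa_1\omega=\pa_{11}\omega=0$ at the origin. Then \eqref{eq:graph} and Lemma \ref{lem:flat} give $\pa_t\pa_{11}u(0,t_2)<0$. So $\pa_{11}u(0,t)>0$ for $t$ slightly smaller than $t_2$, which contradicts convexity.
\end{proof}

Next we differentiate \eqref{eq:graph} in space, as in \cite{JL2}. Consider a smooth convex solution with $B_r\subset E_t\subset B_R$ and $H_{E_t}\le M$. After any rotation, the upper part of $\pa E_t$ is the graph of a function $u$ over $D_r$.

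Let $\ell=r/16$ and $U=\zeta u$, where $\zeta$ is a cutoff function which equals one on $D_{4\ell}$ and is supported in $D_{8\ell}$. From now on $\omega=\sqrt{1+|\nabla U|^2}$ and $v=\pa_iU$. We define
\begin{equation}\label{eq:k}
k(x,t,z)=2\,\omega(x,t)\,K\Big(\frac z{|z|},\frac{U(x+z,t)-U(x,t)}{|z|}\Big).
\end{equation}
By Proposition \ref{prop:C1s} we have $\|U\|_{1+s}\le C$. Together with \eqref{eq:kernel}, this gives $k\ge c$ and $\|k(\cdot,t,z)\|_s\le C$. Thus Theorem \ref{thm:MP} applies to the operator $L$ in \eqref{eq:L}. We also set
\[
\mathcal Lw=\pv\int_{\R^n}\big(w(x+z)-w(x)\big)\frac{k(x,t,z)}{|z|^{n+1+s}}\,dz=Lw+\la b,\nabla w\ra,
\]
where
\[
b(x,t)=\frac12\int_{\R^n}z\,\frac{k(x,t,z)-k(x,t,-z)}{|z|^{n+1+s}}\,dz .
\]

\begin{lemma}\label{lem:equation}
In $D_{2\ell}$ we have
\begin{equation}\label{eq:v}
\omega\,\pa_iV=\mathcal Lv+f_0,\qquad \pa_tv=\mathcal Lv+f_0+V\pa_i\omega,
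\end{equation}
with $\|f_0\|_{C^\alpha(D_{2\ell})}\le C$. Moreover, $\|b\|_\alpha\le C(1+\|U\|_{1+s+\alpha})$. The constants depend only on $n,s,\alpha,\Lambda,r,R,M$.
\end{lemma}

\begin{proof}
We use \eqref{eq:gradH} at $X=(x,u(x))$ with $\tau=(e_i,v(x))$. On the graph over $D_{4\ell}$ we have $\la\tau,\nu\ra\,d\H^n=(v(x)-v(y))\,dy$.

Let $\chi$ be a radial cutoff function which equals one on $D_\ell$ and is supported in $D_{2\ell}$. Split the integral in \eqref{eq:gradH} by placing the weight $\chi(y-x)$ on this graph. The weighted part contributes to $\omega\pa_iV$ exactly the integral $\mathcal Lv$ with the additional factor $\chi(z)$.

Hence $f_0$ consists of two integrals without singularity. One is taken over points of $\pa E_t$ at distance at least $\ell$ from $X$, and the other over $|z|\ge\ell$. Both are bounded in $C^s$, because $K$ is locally Lipschitz, $\|U\|_{1+s}\le C$ and $\H^n(\pa E_t)\le C$. This proves the first equation. The second follows from \eqref{eq:graph}.

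Let $\gamma=s+\alpha$ and $N=1+\|U\|_{1+\gamma}$. Since $K$ is even, $k(x,t,-z)$ is obtained from \eqref{eq:k} by using the backward difference quotient $(U(x)-U(x-z))/|z|$. Therefore
\[
|k(x,t,z)-k(x,t,-z)|\le CN\min\{|z|,1\}^\gamma,\qquad |k(x,t,z)-k(x',t,z)|\le CN|x-x'|^\gamma .
\]
It follows that $|b|\le CN$ and
\[
|b(x,t)-b(x',t)|\le CN\int_{\R^n}\frac{\min\{|z|,|x-x'|\}^\gamma}{|z|^{n+s}}\,dz=CN|x-x'|^\alpha .\qedhere
\]
\end{proof}

\section{Curvature bound and uniqueness}

We stress that the constants in the next proposition do not involve $\Lambda$.

\begin{proposition}\label{prop:tso}
Let $K$ be smooth. Let $Z$ be a smooth uniformly convex body with $B_{1/A}\subset Z\subset B_A$ and $H_Z\le A$. Let $(E_t)_{t\in[0,T)}$ be a smooth uniformly convex solution with $|E_0|=|B_1|$ and $P(E_0)\le Mc_K$. Then there are $r,R,\delta,C$, depending only on $n,s,A,M$, such that
\begin{equation}\label{eq:tso}
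H_{E_t}\le C\big(1+t^{-\frac s{1+s}}\big).
\end{equation}
Moreover, for every $t_1\in[0,T)$ there is a point $x_1$ such that
\begin{equation}\label{eq:window}
B_r(x_1)\subset E_t\subset B_R(x_1)\qquad\text{for }t\in[t_1,t_1+\delta]\cap[0,T).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:dissipation}, Lemma \ref{lem:radii} applies at all times. Place the origin so that $B_{r_0}\subset E_{t_1}$. The support function $\sigma$ of $E_t$ solves $\pa_t\sigma=\bar H-H$.

Let $m(t)=\min\sigma/\sigma_Z$, so that $m(t_1)\ge r_0/A$. At a minimum point the body $mZ$ touches $E_t$ from inside, and hence $H\le Am^{-s}$ there. Since $\bar H>0$, we get $m'\ge-A^2m^{-s}$ almost everywhere. Thus $m\ge m_0:=r_0/(2A)$ on an interval of controlled length $\delta$. This gives \eqref{eq:window}.

On this interval let
\[
\psi=\sigma-\tfrac12m_0\sigma_Z\ge\frac{m_0}{2A},\qquad q(t)=\max\frac H\psi .
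\]
Then $\pa_t\sigma\ge\bar H-q\psi$, with equality at a maximum point of $H/\psi$. At such a point, Lemma \ref{lem:minkowski} gives
\[
\pa_tH=H'[\pa_t\sigma]\le\bar H\,H'[1]-qH'[\sigma]+\tfrac12qm_0H'[\sigma_Z]\le sqH-c\,qH^{1+1/s}.
\]
Here we used $H'[1]\le0$, which is \eqref{eq:Hprime} for the unit ball. We also have $-\pa_t\psi\le H$ and $H=q\psi\ge cq$ at this point. Therefore
\[
q'\le q^2\big(1+s-c\,q^{1/s}\big)\qquad\text{almost everywhere.}
\]
Hence $q(t)\le C(1+(t-t_1)^{-s/(1+s)})$. Since $\psi\le R$, the choice $t_1=\max\{0,t-\delta\}$ gives \eqref{eq:tso}.
\end{proof}

The obstacle to uniqueness is the multiplier $\bar H$, which destroys the comparison principle. We control it as follows.

\begin{lemma}\label{lem:multiplier}
Let $K$ be admissible. Let $E_1,E_2$ be $C^2$ convex bodies with $B_r\subset E_i\subset B_R$ and $H_{E_i}\le M$. Assume that $E_1\subset\beta E_2$ and $E_2\subset\beta E_1$, where $1\le\beta\le R/r$. Then
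\[
|\bar H_{E_1}-\bar H_{E_2}|\le C(n,r,R)\,M(\beta-1).
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $K$ is smooth and that the bodies are smooth and uniformly convex.

For such a body $E$, let $I(E)=\int_{\pa E}H\,d\H^n$. By \eqref{eq:first}, this is the derivative of $P$ when $\sigma_E$ is varied by the constant one. The symmetry of the second derivatives of $P$ gives
\[
I'[f]=\int_{\pa E}f(\nu)\big(H'[1]+\kappa H\big)\,d\H^n,
\]
where $\kappa\ge0$ is the sum of the principal curvatures. By scaling, $I'[\sigma_E]=(n-s)I\ge0$. Since $H'[1]\le0$, this and Minkowski's integral formula yield
\[
\int_{\pa E}\sigma_E\,|H'[1]|\,d\H^n\le\int_{\pa E}\sigma_E\,\kappa H\,d\H^n\le n\,\H^n(\pa E)\max H .
\]
Consequently,
\[
|I'[f]|\le2n\,\H^n(\pa E)\,\max H\,\max\frac{|f|}{\sigma_E}.
\]

We apply this with $E=(1-\tau)E_1+\tau E_2$ and $f=\sigma_{E_2}-\sigma_{E_1}$. Here $|f|\le(\beta-1)\sigma_E$, and $H_E\le M$ by \eqref{eq:super}. Integration in $\tau$ gives $|I(E_1)-I(E_2)|\le CM(\beta-1)$. Finally, the areas of $\pa E_1$ and $\pa E_2$ are bounded below, and their ratio lies between $\beta^{-n}$ and $\beta^n$.
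\end{proof}

\begin{proposition}\label{prop:unique}
For an admissible kernel, two convex solutions with the same initial body coincide.
\end{proposition}

\begin{proof}
It suffices to prove this for a short time. We may then assume that both solutions $E^1_t,E^2_t$ lie between $B_r$ and $B_R$. As in \cite{BCCN}, we compare with dilations. Let $h_1,h_2$ be the height functions and set
\[
\beta(t)=\max_{\Si^n}\max\Big\{\frac{h_1}{h_2},\frac{h_2}{h_1}\Big\},\qquad M(t)=\max_i\|H_{E^i_t}\|_{L^\infty}.
\]
Suppose that $h_1/h_2=\beta$ at $\xi$. Then $E^1_t$ touches $\beta E^2_t$ from inside. The normals agree there, and $H_1\ge\beta^{-s}H_2$. By Lemma \ref{lem:multiplier},
\[
h_2\la\xi,\nu\ra\,\pa_t\frac{h_1}{h_2}=V_1-\beta V_2\le\bar H_1-\bar H_2+(\beta-\beta^{-s})H_2\le CM(t)(\beta-1).
\]
Since $h_2\la\xi,\nu\ra\ge r$, we obtain $\beta'\le CM(t)(\beta-1)$ almost everywhere. The function $M$ is integrable and $\beta(0)=1$. Hence $\beta\equiv1$ by Gronwall's lemma.
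\end{proof}

\section{$C^{2+\alpha}$-estimates for the flow}

\begin{proposition}\label{prop:regularity}
Let $K$ be smooth and let $\delta\le1$. Let $(E_t)$ be a smooth convex solution on $[t_0-\delta,t_0]$ with $B_r\subset E_t\subset B_R$ and $H_{E_t}\le M$. Then
\[
\|h(\cdot,t_0)\|_{2+s+\alpha}\le C(n,s,\alpha,\Lambda,r,R,M,\delta).
\]
For every $m\ge1$, the norm $\|h(\cdot,t_0)\|_{m+2+s+\alpha}$ is bounded by a constant which depends in addition on $m$ and $K$.
\end{proposition}

\begin{proof}
Let $Y=Y(t)=1+\|h(\cdot,t)\|_{2+s+\alpha}$. We work in one of the charts of Lemma \ref{lem:equation}. Since $\|U\|_{1+s}\le C$, the inequality \eqref{eq:interp} gives
\begin{equation}\label{eq:powers}
\|U\|_{1+s+\alpha}\le CY^{\frac\alpha{1+\alpha}},\qquad\|U\|_2\le CY^{\frac{1-s}{1+\alpha}},\qquad\|U\|_{2+\alpha}\le CY^{\frac{1-s+\alpha}{1+\alpha}} .
\end{equation}

Fix $t_0-\delta\le t_1<t_2\le t_0$. Let $\vartheta(t)$ vanish at $t_1$ and equal one on $[t_2,t_0]$, with $0\le\vartheta\le1$ and $|\vartheta'|\le2/(t_2-t_1)$. Let $\eta\in C_c^\infty(D_{2\ell})$ equal one on $D_\ell$. By \eqref{eq:v}, the function $w=\vartheta\eta v$ satisfies
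\begin{equation}\label{eq:w}
\pa_tw-Lw=\vartheta'\eta v+\vartheta\Big(\eta f_0+\eta V\pa_i\omega+\la b,\nabla(\eta v)\ra-v\,\mathcal L\eta-f_1\Big),
\end{equation}
where
\[
f_1(x,t)=\int_{\R^n}\big(\eta(x+z)-\eta(x)\big)\big(v(x+z)-v(x)\big)\frac{k(x,t,z)}{|z|^{n+1+s}}\,dz .
\]

We estimate the right-hand side of \eqref{eq:w} in $C^\alpha$. The product of differences in $f_1$ has $C^\alpha$ norm at most $C\|v\|_{1+\alpha}\min\{|z|^2,1\}$. Hence $\|f_1\|_\alpha\le C\|U\|_{2+\alpha}$. By Lemma \ref{lem:equation}, \eqref{eq:Lbound} and \eqref{eq:powers},
\[
\|\la b,\nabla(\eta v)\ra\|_\alpha+\|v\mathcal L\eta\|_\alpha\le C(1+\|b\|_\alpha)(1+\|U\|_{2+\alpha})\le CY^{\frac{1-s+2\alpha}{1+\alpha}} .
\]
This exponent is less than one because $\alpha<s$.

The first equation in \eqref{eq:v} now shows that $|\nabla V|\le CY$ in $D_{2\ell}$. Since $|V|\le M$, we get $\|V\|_{C^\alpha(D_{2\ell})}\le CY^\alpha$. Therefore
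\[
\|\eta V\pa_i\omega\|_\alpha\le C\|U\|_{2+\alpha}+CY^\alpha\|U\|_2\le CY^{\frac{1-s+\alpha}{1+\alpha}}+CY^{\alpha+\frac{1-s}{1+\alpha}} .
\]
These exponents are also less than one. Let $\gamma<1$ be the largest exponent which has appeared.

We apply Theorem \ref{thm:MP} for each $i$ and in each chart. The graphs over $D_\ell$ cover $\pa E_t$, so we obtain
\begin{equation}\label{eq:iterate}
\sup_{[t_2,t_0]}Y\le\frac C{t_2-t_1}\sup_{[t_1,t_0]}Y^\gamma .
\end{equation}
Let $y_j$ be the supremum of $Y$ over $[t_0-\delta(1-2^{-j}),t_0]$. Then $y_j\le C2^jy_{j+1}^\gamma$. The sequence $(y_j)$ is bounded, since the solution is smooth. Hence $y_0\le\prod_{j\ge0}(C2^j)^{\gamma^j}\le C$, which is the first claim.

For the second claim we use induction on $m$, shortening the time interval at each step. Assume that $\|h\|_{m+1+s+\alpha}\le C$, and now let $Y=1+\|h\|_{m+2+s+\alpha}$. Then $k(\cdot,t,z)$ is bounded in $C^{m+s+\alpha}$.

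The proof of Lemma \ref{lem:equation} applies to the $x$-derivatives of $k$ and of the nonsingular integrals. It shows that $b$ and $f_0$ are bounded in $C^{m+\alpha}$. By \eqref{eq:v} and \eqref{eq:Lbound}, so is $V$. The right-hand side of \eqref{eq:w} is therefore bounded in $C^{m+\alpha}$ by
\[
C(1+|\vartheta'|+\|U\|_{m+2+\alpha})\le C(1+|\vartheta'|)\,Y^{1-s}.
\]
Differentiate \eqref{eq:w} $m$ times in space. The terms in which a derivative falls on $k$ are bounded in $C^\alpha$ by $C\|w\|_{m+s+\alpha}\le C$, again by \eqref{eq:Lbound}. Thus Theorem \ref{thm:MP} gives \eqref{eq:iterate} with $\gamma=1-s$, and we conclude as before.
\end{proof}

\section{Long time behavior}

\begin{proof}[Proof of the Main Theorem]
\emph{Step 1: smooth data.} Assume that $K$ is smooth and that $E_0$ is smooth and uniformly convex. By Propositions \ref{prop:short} and \ref{prop:unique}, there is a maximal interval $[0,T)$ on which a smooth uniformly convex solution exists. We apply Proposition \ref{prop:tso} with $Z=B_1$. Its constants then depend only on $n,s,\Lambda$ and a bound for $P(E_0)$.

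Suppose that $T<\infty$. By Proposition \ref{prop:regularity}, all derivatives of the height function about a suitable point stay bounded as $t\uparrow T$. Hence the solution extends smoothly to $t=T$. The body $E_T$ is uniformly convex by Lemma \ref{lem:uniform}. Proposition \ref{prop:short} then continues the solution, which is a contradiction. So $T=\infty$, and (i) follows from Propositions \ref{prop:tso} and \ref{prop:regularity}.

\emph{Step 2: general data.} Averaging $K$ over small rotations gives smooth admissible kernels $K_j\to K$ with the same $\Lambda$. If $K$ is smooth, we take $K_j=K$. Choose smooth uniformly convex bodies $E^j_0\to E_0$ of volume $|B_1|$. The corresponding solutions $E^j_t$ satisfy the estimates of Step 1 uniformly in $j$. By \eqref{eq:tso}, their support functions obey
\begin{equation}\label{eq:speed}
|\pa_t\sigma_j|\le C\big(1+t^{-\frac s{1+s}}\big).
\end{equation}

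A subsequence therefore converges in the Hausdorff distance, locally uniformly on $[0,\infty)$, to a family $(E_t)$ starting from $E_0$. For $t>0$ the height functions converge in $C^2$, locally uniformly in time. So we may pass to the limit in \eqref{eq:height}, and $(E_t)$ is a convex solution which satisfies (i) and \eqref{eq:window}. It is unique by Proposition \ref{prop:unique}. From \eqref{eq:dissipation} and \eqref{eq:cont} we get
\begin{equation}\label{eq:energy}
P(E_t)+\int_0^t\int_{\pa E_\tau}V_\tau^2\,d\H^n\,d\tau\le P(E_0).
\end{equation}

If $K$ is smooth, all the bounds of Proposition \ref{prop:regularity} pass to the limit. Then $E_t$ is smooth for $t>0$, and it is uniformly convex by Lemma \ref{lem:uniform}.

\emph{Step 3: limit points.} Let $t_j\to\infty$, and let $x_{t_j}$ be the center given by \eqref{eq:window}. By (i), a subsequence of the flows $E_{t_j+t}-x_{t_j}$, $t\in[0,\delta]$, converges in $C^2$, uniformly in $t$. By \eqref{eq:energy}, the velocity of the limit vanishes. Hence the limit is a Wulff shape. This proves (ii), and also (iii), since for smooth $K$ all derivatives are bounded.

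\emph{Step 4: analytic kernels.} Let $W$ be a limit as in Step 3. It is smooth, and $P(E_t)\downarrow P(W)$. For a positive function $h\in C^{1+s+\alpha}$, let $E$ be the set with height function $h$, and define
\[
\mathcal E(h)=\frac{P(E)}{|E|^{p}},\qquad\mathcal M(h)=\frac{(H[h]-\lambda(h))\,h^n}{|E|^{p}},\qquad\lambda(h)=\frac{\int H[h]\,h^{n+1}}{\int h^{n+1}},
\]
where $p=\frac{n+1-s}{n+1}$. The formulas \eqref{eq:first} and \eqref{eq:scaling} extend to these sets by approximation. They show that $\mathcal E'(h)f=\int_{\Si^n}\mathcal M(h)f$.

By Lemma \ref{lem:smoothmap} and \eqref{eq:scaling}, the maps $\mathcal E$ and $\mathcal M:C^{1+s+\alpha}\to C^\alpha$ are analytic. We have $\mathcal M(h_W)=0$. Up to a positive factor and an operator of rank one, $D\mathcal M(h_W)$ equals $DH[h_W]$. So it is Fredholm of index zero by Proposition \ref{prop:short}. These are the hypotheses of the \L ojasiewicz--Simon inequality in \cite[Theorem 2]{FM}. It provides $\theta\in[\frac12,1)$ and a $C^{1+s+\alpha}$-neighborhood $\mathcal U$ of $h_W$ in which
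\[
|\mathcal E(h)-\mathcal E(h_W)|^\theta\le C\|\mathcal M(h)\|_\alpha .
\]

Let $e(t)=P(E_t)-P(W)$. We may assume that $e>0$, since otherwise the flow becomes stationary. Fix a large $j$ and let $h(\cdot,t)$ be the height function of $E_t$ about $x_{t_j}$. Since $\lambda(h)$ is an average of $H$, we have $\|\mathcal M(h)\|_\alpha\le C\|V\|_\alpha$. All derivatives of $V$ are bounded, so $\|V\|_\alpha\le C_\eps\|V\|_{L^2}^{1-\eps}$ for every $\eps>0$.

Thus there is $\theta'<1$ such that $e^{\theta'}\le C\|V\|_{L^2}$ as long as $h(\cdot,t)\in\mathcal U$. By \eqref{eq:dissipation},
\[
-\frac d{dt}e^{1-\theta'}\ge c\|V\|_{L^2},\qquad\text{and hence}\qquad\int_{t_j}^t\|\pa_th\|_{L^2}\,d\tau\le Ce(t_j)^{1-\theta'}.
\]
We interpolate this estimate with the uniform bounds on all derivatives. For large $j$ it shows that $h(\cdot,t)$ never leaves $\mathcal U$. Hence $h(\cdot,t)$ converges in $L^2$, and then in every $C^k$. This proves (iv).
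\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wulff} for admissible kernels]
By scaling we may assume that the volume is $|B_1|$. A minimizer $W$ among convex bodies exists, for any $\mu$, by Lemma \ref{lem:radii}, Blaschke's selection theorem and \eqref{eq:cont}. The flow starting from $W$ is convex and has the same volume. So \eqref{eq:energy} forces $V=0$, and $W$ is a Wulff shape. By Lemma \ref{lem:calibration} it is also a weak one.

Any Wulff shape is a stationary convex solution. By uniqueness, it has the regularity stated in parts (i) and (iii) of the Main Theorem.

Finally, suppose that the boundary of a Wulff shape $W$ contains a segment $[x,x']$. The normal is constant along it, and $\rho_W(\cdot,\theta)$ is concave. The function $\rho\mapsto\rho^{-s}$ is strictly convex and decreasing. Hence \eqref{eq:chord} can be constant on the segment only if $\rho_W(x,\cdot)=\rho_W(x',\cdot)$ in all inward directions. This means that $W-x=W-x'$, which is impossible for a bounded set.
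\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular} and of Corollary \ref{cor:wulff} for general $\mu$]
Choose smooth admissible kernels with $K_j\,d\H^n\rightharpoonup\mu$. Their ellipticity constants may degenerate, but $c_{K_j}\to c_\mu>0$. Let $P_j$ be the corresponding perimeters.

Let $Z_j$ minimize $P_j$ among convex bodies of volume $|B_1|$. We have just shown that $Z_j$ is a smooth uniformly convex Wulff shape. Moreover, $P_j(Z_j)\le P_j(B_1)\le C$. By Lemma \ref{lem:radii} and \eqref{eq:scaling}, after a translation we have
\[
B_{1/A}\subset Z_j\subset B_A,\qquad H_{Z_j}\le A,
\]
with $A$ independent of $j$.

Let $E^j_t$ be the flows for $K_j$ which start from smooth uniformly convex bodies $E^j_0\to E_0$ of volume $|B_1|$. We apply Proposition \ref{prop:tso} with $Z=Z_j$. It gives \eqref{eq:tso}, \eqref{eq:window} and \eqref{eq:speed} uniformly in $j$. Along a subsequence, $E^j_t\to E_t$ locally uniformly on $[0,\infty)$, and $\bar H_{E^j_t}\rightharpoonup\lambda$ weakly-$*$ in $L^\infty_{loc}(0,\infty)$. This proves (i).

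Consider a compact interval of positive times on which $x_0=0$ is interior to $E_t$. The height functions $h_j$ are uniformly Lipschitz in $(\xi,t)$ and converge uniformly. By convexity, $\nabla h_j\to\nabla h$ almost everywhere. Hence
\[
V_j=\frac{h_j\,\pa_th_j}{\sqrt{h_j^2+|\nabla h_j|^2}}\rightharpoonup V\qquad\text{weakly-$*$ in }L^\infty .
\]
The homogeneous extension of the curvature of $E^j_t$ is
\[
\tilde H_j(\rho\xi,t)=\rho^{-s}h_j(\xi,t)^s\big(\bar H_{E^j_t}-V_j(\xi,t)\big).
\]
By Lemma \ref{lem:calibration}, we have $P_j(F)\ge\int_F\tilde H_j$, with equality for $F=E^j_t$. We multiply these relations by a nonnegative test function of $t$ and pass to the limit, using \eqref{eq:cont}. For almost every $t$ we obtain the equality in \eqref{eq:weak}, and the inequality for all finite unions of dyadic cubes. Such unions approximate every bounded set of finite perimeter in $L^1$, with bounded perimeters. So \eqref{eq:weak} holds, and (ii) is proven.

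By lower semicontinuity, \eqref{eq:energy} holds with $P_\mu$ in place of $P$. Let $t_k\to\infty$. A subsequence of the translated flows on $[t_k,t_k+\delta]$ converges uniformly. Their velocities tend to zero in $L^2$, so the limit is a fixed body $W$. The time averages of $\lambda$ are bounded, and we may assume that they converge. Averaging \eqref{eq:weak} over these intervals and passing to the limit shows that $W$ is a weak Wulff shape. This is (iii).

If $E_0=W$ minimizes $P_\mu$ among convex bodies, then \eqref{eq:energy} gives $V=0$. By (ii), $W$ has a constant weak curvature $\lambda$ relative to each interior point. Its extension about the origin is $\lambda\|x\|_W^{-s}$. Since
\[
\int_W\|x\|_W^{-s}\,dx=\frac{n+1}{n+1-s}\,|W|,
\]
the equality in \eqref{eq:weak} determines $\lambda$, and we obtain \eqref{eq:hardy}.
\end{proof}

\appendix
\section{}

We prove Lemma \ref{lem:smoothmap}. The argument adapts the radial splitting used for the Euclidean kernel, see for instance \cite[Section 3]{CN2}.

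\begin{proof}[Proof of Lemma \ref{lem:smoothmap}]
For $\xi\ne\eta$ in $\Si^n$ we write $d=|\eta-\xi|$ and
\[
\Gamma[h]=\frac{h(\eta)\eta-h(\xi)\xi}{d},\qquad\mathcal Rh=h(\eta)-h(\xi)-\la\nabla h(\eta),\eta-\xi\ra .
\]
The vector area element is $h^{n-1}(h\eta-\nabla h)\,d\H^n_\eta$. Therefore \eqref{eq:boundary} becomes
\begin{equation}\label{eq:radial}
H[h](\xi)=\frac2s\int_{\Si^n}K(\Gamma[h])\,h(\eta)^{n-1}\,\frac{(h(\eta)-h(\xi))^2+\frac12h(\xi)h(\eta)d^2+h(\xi)\mathcal Rh}{d^{\,n+1+s}}\,d\H^n_\eta .
\end{equation}

Let $\mathcal B$ be the Banach algebra of bounded continuous functions $m(\xi,\eta)$, $\xi\neq\eta$, such that
\[
|m(Q\xi,Q\eta)-m(\xi,\eta)|\le C|Q-I|^\alpha\qquad\text{for all }Q\in SO(n+1).
\]
For $f\in C^{1+\beta}$ with $\beta\in(0,1)$, we have $\|f\circ Q-f\|_1\le C|Q-I|^\beta\|f\|_{1+\beta}$. Hence $h(\xi)$, $h(\eta)$, $(h(\eta)-h(\xi))/d$ and the components of $\Gamma[h]$ define bounded linear maps from $C^{1+\alpha}$ to $\mathcal B$.

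Moreover, $|\Gamma[h]|\ge\min h$, so $\Gamma[h]$ takes values in a compact annulus. As in any H\"older algebra, $h\mapsto K(\Gamma[h])\in\mathcal B$ is then smooth. It is jointly smooth with respect to rotations of $K$. It is analytic if $K$ is, because $K$ then extends holomorphically to a neighborhood of the annulus.

In view of \eqref{eq:radial}, it remains to show that
\[
m\mapsto\int_{\Si^n}\frac{m}{d^{\,n-1+s}}\,d\H^n_\eta\qquad\text{and}\qquad(m,h)\mapsto\int_{\Si^n}\frac{m\,\mathcal Rh}{d^{\,n+1+s}}\,d\H^n_\eta
\]
are bounded from $\mathcal B$ and from $\mathcal B\times C^{1+s+\alpha}$, respectively, to $C^\alpha$.

Any two points of $\Si^n$ can be written as $\xi$ and $Q\xi$ with $|Q-I|\le C|\xi-Q\xi|$. We compare the values at these points after the change of variables $\eta\mapsto Q\eta$, which preserves $d$. The claim for the first map follows at once. For the second map we use
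\[
|\mathcal Rh|\le C\|h\|_{1+s+\alpha}\,d^{1+s+\alpha},\qquad|\mathcal R(h\circ Q-h)|\le C\|h\|_{1+s+\alpha}\,d\min\{d,|Q-I|\}^{s+\alpha},
\]
together with $\int_0^\infty\min\{d,\eps\}^{s+\alpha}d^{-1-s}\,\mathrm dd=C\eps^\alpha$.
\end{proof}

\end{document}
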